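# Every hyperbolic group has a star-free geodesic language

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermiller, Holt and Rees proved that C′(1/6) and C′(1/4)–T(4) groups have star-free languages of geodesics. They asked whether every hyperbolic group has a generating set with this property. We prove that it does. The generating set can contain any prescribed finite set, and it also makes the languages of near-geodesics and of conjugacy geodesics star-free. We also show that every non-elementary hyperbolic group has generating sets whose geodesic language is not star-free.

## 1. Introduction

A language is *star-free* if it can be built from finite languages by concatenation and Boolean operations. Unless stated otherwise, generating sets are finite and symmetric. They may contain the identity, which is not used as a letter.

For a generating set $S$ of $G$, write $d_S$ for the word metric and $|g|_S=d_S(1,g)$. Put $\|g\|_S=\min_{a\in G}|a^{-1}ga|_S$, and write $\operatorname{len}(w)$ for the length of a word. For an integer $c\ge0$ define

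$$\mathrm{Geo}_c(G,S)=\{w:\operatorname{len}(w)\le |w|_S+c\},\qquad \mathrm{ConjGeo}(G,S)=\{w:\operatorname{len}(w)=\|w\|_S\}.$$

Thus $\mathrm{Geo}(G,S)=\mathrm{Geo}_0(G,S)$ is the language of all geodesics.

### Previous results

For a hyperbolic group, all these languages are regular for every $S$; see [E, Theorem 3.4.5], [HR] and [CHHR, Theorem 3.1]. Margolis and Rhodes conjectured that $\mathrm{Geo}(G,S)$ is always star-free (see [HHR1]).

Hermiller, Holt and Rees [HHR1] disproved this with a generating set of the free group of rank 4. Their main theorem is that $\mathrm{Geo}(G,S)$ is star-free when $S$ comes from a finite C′(1/6) or C′(1/4)–T(4) presentation. They also showed that the class of groups admitting a star-free geodesic language contains the finitely generated virtually abelian groups and is closed under graph products. They left open whether it contains all hyperbolic groups.

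Related work treats smaller language classes: locally excluding geodesics, which characterise virtually free groups [GHHR], locally testable geodesics [HHR2], and piecewise excluding geodesics [F]. To my knowledge the question for general hyperbolic groups has remained open.

### New results

**Theorem A.** *Let $G$ be a hyperbolic group and let $Y\subset G$ be finite. There is a finite symmetric generating set $S\supset Y$ such that $\mathrm{Geo}(G,S)$ is star-free. For the same $S$, the languages $\mathrm{Geo}_c(G,S)$, for all $c\ge0$, and $\mathrm{ConjGeo}(G,S)$ are star-free.*

Torsion is allowed. By [MP], these languages are therefore definable in first-order logic. With the results of [HHR1], it also follows that every graph product of finitely many hyperbolic or finitely generated virtually abelian groups has a star-free geodesic language.

Unlike the small cancellation theorem, Theorem A has to choose the generating set. Our second result shows that a choice is necessary for every non-elementary hyperbolic group.

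**Theorem B.** *Let $G$ be a finitely generated acylindrically hyperbolic group, for example a non-elementary hyperbolic group. Every finite subset of $G$ lies in a finite symmetric generating set $S$ for which $\mathrm{Geo}(G,S)$ is not star-free.*

### Method

The obstruction to star-freeness is that an element of $G$ may cyclically permute parallel geodesic lines. We construct $S$ so that, for any two parallel lines, one can switch from one of them to the other without losing time. On a cyclically permuted family, switching is then possible in every direction, and the obstruction disappears.

The set $S$ is a modified large ball in a strongly hyperbolic metric. We close the ball under an exchange rule. A generic perturbation of the length function ensures that this closure stays within bounded distance of the ball.

The perturbation is a general position argument of the kind used in dimension theory [HW]. The argument in Section 6 is modelled on the cyclicity theorem of min-plus algebra [BCOQ]. Neither theory is assumed.

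## 2. Preliminaries

We use standard facts about hyperbolic groups and their boundaries, for which see [BH, GH]. We also use the following form of Schützenberger's theorem [Sch]; see [HHR1, Proposition 2.1].

**Lemma 2.1.** *A regular language $L$ is star-free if and only if, for all words $u,v,w$, the truth value of "$uv^nw\in L$" is constant for large $n$.*

For finite groups, the languages in Theorem A are finite. So until the end of Section 6, let $G$ be an infinite hyperbolic group.

Fix a left-invariant metric $d$ on $G$, quasi-isometric to a word metric, with the following two properties. Here $(x|y)_o=\frac12(d(x,o)+d(y,o)-d(x,y))$.

* **Roughly geodesic.** There is $C\ge0$ such that any two points are joined by a map $\gamma:[0,T]\to G$ satisfying $\big|d(\gamma(s),\gamma(s'))-|s-s'|\big|\le C$ for all $s,s'$.
* **Strongly hyperbolic.** For all $x,y,z,o$,
$$e^{-(x|y)_o}\le e^{-(x|z)_o}+e^{-(z|y)_o}.$$

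For non-elementary $G$, such metrics were constructed by Mineyev [M]. Nica and Špakula showed that a rescaled Green metric is one [NS, Section 6]. If $G$ is virtually cyclic, it acts properly and cocompactly by isometries on $\mathbb R$, and we take $d(x,y)=|x\cdot0-y\cdot0|+1$ for $x\ne y$. This metric embeds in a tree, so it is strongly hyperbolic.

Write $|g|=d(1,g)$, $(x|y)=(x|y)_1$ and $B(r)=\{g:|g|\le r\}$. By [NS, Theorem 4.2], $d$ is $(\log2)$-hyperbolic, so

$$d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+2. \tag{1}$$

By the same theorem, the Gromov product extends continuously to the compact metrizable space $\overline G=G\cup\partial G$, and $e^{-(\xi|\eta)}$ is a metric on $\partial G$. Hence the Busemann function

$$b_\xi(p)=\lim_{z\to\xi}\big(d(p,z)-|z|\big)=|p|-2(p|\xi)$$

exists and is continuous in $\xi\in\partial G$. It satisfies

$$b_\xi(kp)=b_\xi(k)+b_{k^{-1}\xi}(p). \tag{2}$$

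Left multiplication extends to an action on $\overline G$ by homeomorphisms. If $g_n\to\xi\in\partial G$, then $g_nq\to\xi$ for every fixed $q\in G$.

The next two facts are standard.

**Lemma 2.2.**

(a) *The boundary $\partial G$ has finite Hausdorff dimension.*

(b) *For each $\xi\in\partial G$, the set $E_\xi=\{k\in G:k\xi=\xi,\ b_\xi(k)=0\}$ is finite.*

*Proof.* (a) Fix $n$ and $\xi$. Take rough geodesics from $1$ to points tending to $\xi$, and consider their points at time $n$. These lie in the finite set $B(n+C)$, so one of them, say $g$, occurs infinitely often. It satisfies $(g|\xi)\ge n-2C$.

Thus the sets $\{\xi:(g|\xi)\ge n-2C\}$, for $g\in B(n+C)$, cover $\partial G$. Each has diameter at most $2e^{2C-n}$, and their number is at most exponential in $n$.

(b) By (2), $b_\xi$ restricts to a homomorphism from the stabiliser of $\xi$ to $\mathbb R$, with kernel $E_\xi$. If the stabiliser is infinite, it is virtually cyclic and contains an element $k$ with $k^n\to\xi$. The Morse lemma gives $(k^n|\xi)=|k^n|+O(1)$, so $b_\xi(k^n)\to-\infty$. A nonzero homomorphism from a virtually cyclic group to $\mathbb R$ has finite kernel. ∎

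## 3. A generic length function

For a continuous function $f:\overline G\to\mathbb R$, define

$$\alpha^f_\xi(p)=b_\xi(p)+f(p^{-1}\xi)-f(\xi)\qquad(\xi\in\partial G,\ p\in G).$$

**Lemma 3.1.** *There is $f\in C(\overline G)$ with $\|f\|_\infty\le\frac14$ such that, for every $\xi\in\partial G$, the set*

$$Z_\xi=\{p\in G:\alpha^f_\xi(p)=0\}$$

*is finite.*

*Proof.* Fix an integer $N$ greater than the Hausdorff dimension of $\partial G$. Fix a countable family of compact subsets of $\partial G$ containing arbitrarily small neighbourhoods of every point.

Consider a set $U$ in this family and elements $p_1,\dots,p_N$ such that $U,p_1^{-1}U,\dots,p_N^{-1}U$ are pairwise disjoint. Define

$$\Phi_f:U\to\mathbb R^N,\qquad \Phi_f(\xi)=\big(\alpha^f_\xi(p_1),\dots,\alpha^f_\xi(p_N)\big).$$

The set of $f$ with $0\notin\Phi_f(U)$ is open in $C(\overline G)$, since $U$ is compact. We claim it is dense.

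Given $f$ and $\varepsilon>0$, approximate $\Phi_f$ uniformly within $\varepsilon/2$ by a Lipschitz map. By the choice of $N$, the image of that map has Lebesgue measure zero. After a small translation we obtain a continuous map $\Psi:U\to\mathbb R^N\setminus\{0\}$ within $\varepsilon$ of $\Phi_f$.

Define a function $h$ on the union of the $N+1$ disjoint compact sets by

$$h|_U=0,\qquad h(p_i^{-1}\xi)=\Psi(\xi)_i-\Phi_f(\xi)_i\quad(\xi\in U).$$

By Tietze's theorem, $h$ extends continuously to $\overline G$ with $\|h\|_\infty\le\varepsilon$. Then $\Phi_{f+h}=\Psi$, which proves density.

There are only countably many choices of $(U,p_1,\dots,p_N)$. By Baire's theorem, some $f$ with $\|f\|_\infty\le\frac14$ satisfies $0\notin\Phi_f(U)$ for all of them.

For this $f$ and any $\xi$, the set $\{p^{-1}\xi:p\in Z_\xi\}$ is finite. Otherwise there would be $p_1,\dots,p_N\in Z_\xi$ with $\xi,p_1^{-1}\xi,\dots,p_N^{-1}\xi$ distinct. A small enough neighbourhood $U$ of $\xi$ would then give a choice as above with $\Phi_f(\xi)=0$.

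Finally, suppose $p,p'\in Z_\xi$ and $p^{-1}\xi=p'^{-1}\xi$. Then $b_\xi(p)=b_\xi(p')$, and $k=p'p^{-1}$ fixes $\xi$. By (2), $k\in E_\xi$. So the map $p\mapsto p^{-1}\xi$ is finite-to-one on $Z_\xi$, by Lemma 2.2(b). ∎

Fix such an $f$, write $\alpha_\xi=\alpha^f_\xi$, and define

$$\varphi(g)=|g|+f(g)+f(g^{-1}).$$

Then $\varphi(g^{-1})=\varphi(g)$ and $\big|\varphi(g)-|g|\big|\le\frac12$. Note that $\alpha_\xi(1)=0$.

**Lemma 3.2.** *Suppose $g_n\to\xi$ and $g_n^{-1}\to\eta$, where $\xi,\eta\in\partial G$. Then for all $p,q\in G$,*

$$\varphi(p^{-1}g_nq)-\varphi(g_n)\longrightarrow\alpha_\xi(p)+\alpha_\eta(q).$$

*Proof.* Since $g_nq\to\xi$, we have $|p^{-1}g_nq|-|g_nq|\to b_\xi(p)$. Also $|g_nq|-|g_n|=d(q,g_n^{-1})-|g_n^{-1}|\to b_\eta(q)$. The terms involving $f$ converge to $f(p^{-1}\xi)-f(\xi)+f(q^{-1}\eta)-f(\eta)$. ∎

**Lemma 3.3.** *Let $B\subset G$ be finite and symmetric. There is an integer $m\ge1$ for which no sequence of distinct elements $g_0,\dots,g_m$ satisfies all of*

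$$|g_0|\ge m,\qquad g_{i+1}\in Bg_i\cup g_iB\quad(i<m),\qquad |\varphi(g_i)-\varphi(g_0)|\le\tfrac1m\quad(i\le m).$$

*Proof.* Suppose there is such a sequence $(g_{m,i})_{i\le m}$ for every $m$. Write

$$g_{m,i}=p_{m,i}^{-1}\,g_{m,0}\,q_{m,i},$$

where $p_{m,0}=q_{m,0}=1$, and at each step one coordinate of $(p_{m,i},q_{m,i})$ is multiplied on the right by an element of $B$ while the other is unchanged.

For fixed $i$, this pair has only finitely many possible values. Pass to a diagonal subsequence along which $g_{m,0}\to\xi$, $g_{m,0}^{-1}\to\eta$, and each pair $(p_{m,i},q_{m,i})$ is eventually equal to a constant $(p_i,q_i)$. The points $\xi,\eta$ lie in $\partial G$. The pairs $(p_i,q_i)$, $i\ge0$, are distinct, because the $g_{m,i}$ are distinct for fixed $m$.

Lemma 3.2 gives

$$\alpha_\xi(p_i)+\alpha_\eta(q_i)=0\qquad\text{for all }i.$$

Both summands vanish at $i=0$, and at each step one of them is unchanged. By induction both vanish for all $i$. Hence $Z_\xi\times Z_\eta$ is infinite, contradicting Lemma 3.1. ∎

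## 4. Generating sets with an exchange property

**Proposition 4.1.** *Let $K>0$. For every sufficiently large $R$ there is a symmetric set $S$ with $B(R)\subset S\subset B(R+2)$ and the following property.*

**(Ex)** *If $x^{-1}x'\in S$, $y^{-1}y'\in S$, $d(x,y)\le K$ and $d(x',y')\le K$, then $x^{-1}y'\in S$ or $y^{-1}x'\in S$.*

*Proof.* Let $B=B(K)$, take $m$ from Lemma 3.3, and put $\varepsilon=1/(m(m+1))$. There is $R_0$ such that

$$\big|\varphi(gq)+\varphi(p^{-1}g)-\varphi(g)-\varphi(p^{-1}gq)\big|\le2\varepsilon\qquad(p,q\in B,\ |g|\ge R_0). \tag{3}$$

Indeed, a sequence of counterexamples with $|g|\to\infty$ would have a subsequence along which $p,q$ are constant and $g,g^{-1}$ converge. The left side would then tend to zero by Lemma 3.2.

Let $R\ge\max\{m,R_0+K\}$. Call $g\to g'$ a *move* if

$$g'\in Bg\cup gB\qquad\text{and}\qquad\varphi(g')\le\varphi(g)+\varepsilon.$$

Put $S_0=\{g:\varphi(g)\le R+\frac12\}$. Let $S$ consist of all elements reachable from $S_0$ by finitely many moves. Then $B(R)\subset S_0\subset S$. Inversion preserves $S_0$ and takes moves to moves, so $S$ is symmetric.

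*The upper bound.* Let $g\in S$, and take a shortest sequence of moves $h_0\to\dots\to h_k=g$ with $h_0\in S_0$. Its terms are distinct, and only $h_0$ lies in $S_0$. Hence

$$R+\tfrac12<\varphi(h_i)\le R+\tfrac12+i\varepsilon\qquad(1\le i\le k).$$

If $k\ge m+1$, then $h_1,\dots,h_{m+1}$ contradicts Lemma 3.3, because $|h_1|>R\ge m$ and $(m+1)\varepsilon=1/m$. So $k\le m$. It follows that $\varphi(g)\le R+1$, and so $|g|\le R+2$.

*The exchange property.* Put $g=x^{-1}x'$, $p=x^{-1}y$ and $q=x'^{-1}y'$. Then $p,q\in B$, and both $g$ and $p^{-1}gq$ lie in $S$. We must show that $gq\in S$ or $p^{-1}g\in S$.

If $|g|<R_0$, then $gq\in B(R)\subset S$. Otherwise (3) gives

$$\big[\varphi(gq)-\varphi(g)\big]+\big[\varphi(p^{-1}g)-\varphi(p^{-1}gq)\big]\le2\varepsilon.$$

So at least one of $g\to gq$ and $p^{-1}gq\to p^{-1}g$ is a move. Since $S$ is closed under moves, (Ex) follows. ∎

**Choice of $S$.** Put

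$$A=10(C+3),\qquad K=8A.$$

Choose $R\ge12A$ large enough for Proposition 4.1 and such that $Y\subset B(R)$. Let $S$ be the resulting set. It is fixed throughout Sections 5 and 6.

Subdividing a rough geodesic into $n\ge1$ equal parts shows that

$$d(x,y)\le n(R-C)-C\quad\Longrightarrow\quad d_S(x,y)\le n. \tag{4}$$

In particular $S$ generates $G$.

## 5. Parallel geodesics are comparable

A *line* is a sequence $x=(x_i)_{i\in\mathbb Z}$ in $G$ with $d_S(x_i,x_j)=|i-j|$ for all $i,j$. For lines $x,y$, write

$$x\rightsquigarrow y\quad\text{if}\quad d_S(x_i,y_j)\le j-i\ \text{ for some }i\le j.$$

**Proposition 5.1.** *If $x,y$ are lines and $M=\sup_i d(x_i,y_i)$ is finite, then $x\rightsquigarrow y$ or $y\rightsquigarrow x$.*

*Proof.* **Coordinates.** Let $n$ be large and put $D=d(x_0,x_n)$. By (4), $D>(n-1)(R-C)-C$. Define

$$t(p)=\tfrac12\big(d(x_0,p)-d(x_n,p)\big),\qquad h(p)=(x_0|x_n)_p\ge0.$$

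The function $t$ is 1-Lipschitz for $d$, and $-D/2=t(x_0)\le t(p)\le t(x_n)=D/2$ for all $p$. We have the identity

$$d(x_0,p)+d(x_n,q)=D+h(p)+h(q)+t(p)-t(q).$$

Write $\Delta=|t(p)-t(q)|$. Applying (1) to $x_0,x_n,p,q$ gives

$$d(p,q)\le\Delta+h(p)+h(q)+2, \tag{5}$$

$$\Delta+h(p)+h(q)\le d(p,q)+2\qquad\text{if }\Delta>1. \tag{6}$$

The interval $I=[t(y_0),t(y_n)]$ lies in $[t(x_0),t(x_n)]$ and has length at least $D-2M$. Fix $n$ so large that

$$|I|\ge n(R-C-1).$$

**Good steps.** Let $z$ be either $x$ or $y$. For $0\le i<n$, consider the number

$$R+2-\big(t(z_{i+1})-t(z_i)\big).$$

These numbers are nonnegative, since $S\subset B(R+2)$. Their sum is at most $n(R+2)-|I|\le nA/10$. Call $i$ *good for $z$* if its number is at most $A$. At most $n/10$ indices are not good.

For a good index,

$$R+2-A\le t(z_{i+1})-t(z_i)\le R+2. \tag{7}$$

By (6), $h(z_i)+h(z_{i+1})\le A+2$. So if each of $p,q$ is an endpoint of a good step of $x$ or $y$, then (5) gives

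$$d(p,q)\le|t(p)-t(q)|+3A. \tag{8}$$

**Two overlapping good steps.** The intervals $[t(z_i),t(z_i)+R+2]$, $0\le i<n$, cover $I$. Keep only the shorter intervals $[t(z_i),t(z_i)+3R/4]$ with $i$ good. The part of $I$ left uncovered has measure at most

$$\frac n{10}(R+2)+n\Big(\frac R4+2\Big)<\frac25nR<\frac{|I|}2,$$

where we used $R\ge120(C+3)$. This holds for both lines, so some point of $I$ is covered for both. Hence there are $i$ good for $x$ and $j$ good for $y$ with

$$|t(x_i)-t(y_j)|\le3R/4.$$

By (8), $d(x_i,y_j)\le R$, so $d_S(x_i,y_j)\le1$. If $i\ne j$, this proves the proposition.

**The case $i=j$.** The rest of the argument is symmetric in $x$ and $y$, so assume that $s=t(x_i)-t(y_i)$ lies in $[0,3R/4]$.

Suppose $s\ge4A$. By (7), $0\le t(y_{i+1})-t(x_i)\le R-3A$. Then (8) gives $d(x_i,y_{i+1})\le R$, so $x\rightsquigarrow y$.

Suppose $s<4A$. By (7), $|t(x_{i+1})-t(y_{i+1})|\le5A$. By (8), both $d(x_i,y_i)$ and $d(x_{i+1},y_{i+1})$ are at most $8A=K$. Property (Ex) gives $d_S(x_i,y_{i+1})\le1$ or $d_S(y_i,x_{i+1})\le1$, as required. ∎

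## 6. Proof of Theorem A

**Proposition 6.1.** *Let $g\in G$ and $\ell\ge1$ satisfy $|g^n|_S=n\ell$ for all $n\ge0$. Then, for all $a,b\in G$, the sequence*

$$F(n)=d_S(a,g^nb)-n\ell$$

*is eventually constant.*

*Proof.* The sequence is integer-valued, and $|F(n)|\le|a|_S+|b|_S$. So $\mu=\liminf F(n)$ is attained infinitely often. It suffices to show that $F(n)\le\mu$ for all large $n$.

**A periodic line.** Take a large $n$ with $F(n)=\mu$, and a $d_S$-geodesic $\gamma$ from $a$ to $g^nb$. There is a $d_S$-geodesic from $1$ to $g^n$ that passes through $g^j$ at time $j\ell$. By hyperbolicity, $d_S(\gamma(j\ell),g^j)$ is bounded for $0\le j\le n/2$, with a bound independent of $n$.

So if $n$ is large enough, there are $j<j'$ with $g^{-j}\gamma(j\ell)=g^{-j'}\gamma(j'\ell)$. Fix such an $n$, and put $z=\gamma(j\ell)$ and $k=j'-j$. Then

$$d_S(z,g^kz)=k\ell,\qquad d_S(a,z)+d_S(z,g^nb)=n\ell+\mu. \tag{9}$$

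Concatenate the $\langle g^k\rangle$-translates of a geodesic from $z$ to $g^kz$. This gives a path $x$ with $x_0=z$ and $x_{i+k\ell}=g^kx_i$.

The path $x$ is a line. Otherwise $d_S(z,g^{rk}z)\le rk\ell-1$ for some $r\ge1$. Then for all $s\ge1$ we would have

$$srk\ell-2|z|_S\le d_S(z,g^{srk}z)\le s(rk\ell-1),$$

which is impossible.

**Switching between translates.** Let $\mathcal P$ be the set of lines $y$ with $y_{i+k\ell}=g^ky_i$ for all $i$. By Proposition 5.1, any two members of $\mathcal P$ are comparable under $\rightsquigarrow$.

Suppose $y,y'\in\mathcal P$ and $y\rightsquigarrow y'$. Applying powers of $g^k$ moves the switch arbitrarily far forward. Following $y$, then switching, then following $y'$ shows that

$$\text{for every }i,\qquad d_S(y_i,y'_j)\le j-i\quad\text{for all sufficiently large }j. \tag{10}$$

In particular, $\rightsquigarrow$ is transitive on $\mathcal P$. It is also reflexive.

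Define $\tau:\mathcal P\to\mathcal P$ by $(\tau y)_i=gy_{i-\ell}$. This map preserves $\rightsquigarrow$, and $\tau^k$ is the identity. Since $x$ and $\tau x$ are comparable, one of the following chains holds:

$$x\rightsquigarrow\tau x\rightsquigarrow\dots\rightsquigarrow\tau^kx=x,\qquad\text{or}\qquad x=\tau^kx\rightsquigarrow\tau^{k-1}x\rightsquigarrow\dots\rightsquigarrow x.$$

In either case $x\rightsquigarrow\tau^Nx$ for every $N\ge0$. There are only finitely many lines $\tau^Nx$, and $(\tau^Nx)_{N\ell}=g^Nz$. So (10) gives

$$d_S(z,g^Nz)\le N\ell\qquad\text{for all sufficiently large }N.$$

For these $N$, (9) gives

$$d_S(a,g^{n+N}b)\le d_S(a,z)+d_S(z,g^Nz)+d_S(z,g^nb)\le(n+N)\ell+\mu.$$

Thus $F(n+N)\le\mu$ for all large $N$. ∎

The languages in Theorem A are regular by the results cited in the introduction, so we apply Lemma 2.1. Fix words $u,v,w$. We may assume $\ell=\operatorname{len}(v)\ge1$. Let $g$ be the element represented by $v$.

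**The languages $\mathrm{Geo}_c$.** Call $\operatorname{len}(W)-|W|_S$ the *defect* of a word $W$. The defect is nonnegative and superadditive under concatenation.

We may assume that $uv^nw\in\mathrm{Geo}_c$ for infinitely many $n$. Then every power of $v$ has defect zero, so $|g^n|_S=n\ell$ for all $n$. The defect of $uv^nw$ equals

$$\operatorname{len}(u)+\operatorname{len}(w)-\big(d_S(u^{-1},g^nw)-n\ell\big).$$

This is eventually constant by Proposition 6.1. Hence $\mathrm{Geo}_c(G,S)$ is star-free for every $c$, and in particular so is $\mathrm{Geo}(G,S)$.

**The language $\mathrm{ConjGeo}$.** This language is closed under cyclic permutation. So it suffices to consider $v^nW$, where $W=wu$, and we may assume that $v^nW\in\mathrm{ConjGeo}$ for infinitely many $n$. Every word $v^iWv^j$ is then a subword of a conjugacy geodesic, and so is geodesic. In particular Proposition 6.1 applies to $g$.

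Let $e_n$ be the element represented by $v^nW$. Let $\sigma_n$ be the bi-infinite path through the points $e_n^i$ whose label repeats $v^nW$. It is an $n\ell$-local geodesic. For large $n$ it is therefore a quasigeodesic, with constants independent of $n$ [BH, III.H.1.13]. It follows that the stable length of $e_n$ tends to infinity, and hence so does $\|e_n\|_S$.

Choose $a_n$ with $d_S(a_n,e_na_n)=\|e_n\|_S$. Let $\sigma'_n$ be the concatenation of the $\langle e_n\rangle$-translates of a geodesic from $a_n$ to $e_na_n$. The element $e_n$ moves each vertex of $\sigma_n'$ by at most $\|e_n\|_S$, hence by exactly that distance. So $\sigma'_n$ is an $\|e_n\|_S$-local geodesic, and for large $n$ it too is a quasigeodesic with uniform constants.

The paths $\sigma_n$ and $\sigma'_n$ have the same endpoints in $\partial G$. By the Morse lemma, there is a fixed finite ball $Q$ about $1$ that contains a vertex of $\sigma'_n$ for all large $n$. For these $n$,

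$$\|e_n\|_S-n\ell=\min_{a\in Q}\big(d_S(a,g^nWa)-n\ell\big).$$

By Proposition 6.1 the right side is eventually constant. Hence so is the truth value of "$v^nW\in\mathrm{ConjGeo}$". This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

We first adapt the parity example of [HHR1, Section 4] so that it survives the addition of all short elements. Let $F$ be the free group on $x,y$, with standard length $|\cdot|_F$.

**Lemma 7.1.** *For every integer $r\ge1$, there is a generating set $T$ of $F$ containing all elements of length at most $r$ such that $\mathrm{Geo}(F,T)$ is not star-free.*

*Proof.* Put

$$a=xy\,xy^2\cdots xy^k,\qquad b=x,\qquad c=x^{r+2},$$

with $k$ so large that $L=|a|_F\ge4(2k+2r+6)$. Let $T$ consist of the ball of radius $r$ together with $a$, $bac^{-1}$, $cab^{-1}$ and their inverses.

For even $n\ge2$ the word $ba^nb^{-1}$ is not geodesic, since it represents $\big((bac^{-1})(cab^{-1})\big)^{n/2}$. By Lemma 2.1, it suffices to show that it is geodesic for odd $n\ge1$.

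View each $T$-edge as a segment in the standard Cayley tree. Let $\Lambda$ be the axis of $a$, and call $[a^j,a^{j+1}]$ its *$j$th block*. An edge labelled $a$, $bac^{-1}$ or $cab^{-1}$ consists of a *core* $[p,pa]$ and two tails of length at most $r+2$. Call such an edge, in either orientation, *aligned* if its core is a block. All other $T$-edges are *unaligned*.

Suppose a core meets $\Lambda$ in a segment of length at least $2k+2$. The label of that segment contains some $xy^ix$ with $1\le i<k$. This subword occurs exactly once per period of $\Lambda$, so the core is a block. Consequently every unaligned edge meets $\Lambda$ in length at most $2k+2+2(r+2)\le L/4$.

The aligned edges with core the $j$th block are

$$a^j\to a^{j+1},\qquad a^jb^{-1}\to a^{j+1}c^{-1},\qquad a^jc^{-1}\to a^{j+1}b^{-1}.$$

As $j$ varies, they form three disjoint bi-infinite paths in the Cayley graph for $T$. For odd $n$, the vertices $b^{-1}$ and $a^nb^{-1}$ lie on different ones.

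Suppose these two vertices are joined by a $T$-path of length at most $n+1$. The segments of its edges cover blocks $0,\dots,n-1$. Let $s$ be the number of these blocks that are not the core of an edge of the path.

Remove a segment of length $r+2$ from both ends of each of these $s$ blocks. What remains must be covered by unaligned edges. If $s\ge1$, it has total length greater than $sL/2$, so more than $2s$ unaligned edges are needed. The path then has more than $(n-s)+2s\ge n+1$ edges, a contradiction. So $s=0$.

The path must also use an unaligned edge. It therefore has exactly one unaligned edge, and exactly one aligned edge for each of the blocks $0,\dots,n-1$. If $i$ aligned edges come before the unaligned edge, they cross blocks $0,\dots,i-1$ in order, and the remaining ones cross blocks $i,\dots,n-1$. So the unaligned edge joins $a^ib^{-1}$ and $a^ic^{-1}$. Its label is $x^{\pm(r+1)}$, which is not in $T$. This contradiction proves the lemma. ∎

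Now let $G$ be finitely generated and acylindrically hyperbolic. By [O, Theorem 1.2] and [DGO, Theorem 6.14], $G$ has a hyperbolically embedded subgroup $H=F\times E$ with $E$ finite. This means that there is a possibly infinite set $X\subset G$ with the following properties.

* The Cayley graph $\Gamma$ of $G$ with respect to $X\sqcup H$ is connected and hyperbolic.
* Let $\Gamma_H$ be the complete subgraph on $H$ formed by the $H$-labelled edges. For each $n$, only finitely many elements of $H$ are joined to $1$ by a path of length at most $n$ using no edge of $\Gamma_H$.

For $g\in G$, let $\pi(g)$ be a vertex of $H$ nearest to $g$ in $\Gamma$. We include a proof of the following standard projection property.

**Lemma 7.2.** *There is a finite set $Q\subset H$ such that $\pi(g)^{-1}\pi(g')\in Q$ whenever $g,g'$ are joined by an edge not in $\Gamma_H$.*

*Proof.* Take geodesics $\sigma$ from $\pi(g)$ to $g$ and $\sigma'$ from $\pi(g')$ to $g'$. Their corresponding endpoints are within distance 1, so they synchronously $\kappa$-fellow travel for an integer $\kappa$ depending only on $\Gamma$. At time $i$, each is at distance exactly $i$ from $H$.

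If both have length greater than $\kappa$, join their points at time $\kappa+1$ by a path of length at most $\kappa$. This path misses $H$. Otherwise both have length at most $\kappa+1$, and we join their ends by the given edge. In either case $\pi(g)$ and $\pi(g')$ are joined by a path of length at most $3\kappa+3$ using no edge of $\Gamma_H$. Translate this path by $\pi(g)^{-1}$ and apply the second property above. ∎

*Proof of Theorem B.* Enlarge the given finite set to a generating set $Y$. Let $\rho:G\to F$ be $\pi$ followed by the projection $H\to F$. It is the identity on $F$.

Write each element of $Y$ as a fixed word in $X^{\pm1}\sqcup H$. Along any edge, $\pi$ changes by an element of $Q$ or by the label of the edge. Hence there is $r\ge1$ such that

$$|\rho(g)^{-1}\rho(gs)|_F\le r$$

whenever $s\in Y$, and also whenever $s\in H$ and $g\notin H$. For $g\in H$ and $s\in F$ we have $\rho(gs)=\rho(g)s$.

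Take $T$ from Lemma 7.1 for this $r$, and put $S=Y\cup T$. Then $\rho:(G,d_S)\to(F,d_T)$ is a 1-Lipschitz retraction. So a word over $T$ is geodesic in $(G,S)$ exactly when it is geodesic in $(F,T)$. In particular, for $n\ge1$, the word $ba^nb^{-1}$ lies in $\mathrm{Geo}(G,S)$ exactly when $n$ is odd. Star-free languages are regular, so Lemma 2.1 shows that $\mathrm{Geo}(G,S)$ is not star-free. ∎
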